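\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Var}{\operatorname{Var}}
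\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\mn}{\medskip\noindent}

\title{Covering implies spanning: the $H$-space of a random graph for arbitrary $H$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $H$-space of a graph $G$ is the $\F_2$-span of the copies of $H$ in $G$. Let $H=H_n$ be any Eulerian graph on at most $n$ vertices. We show that if w.h.p.\ the copies of $H$ cover the edges of $G_{n,p}$, then w.h.p.\ they span the cycle space of $G_{n,(1+\eps)p}$ (its even part, if $H$ has an even number of edges). The same holds for non-Eulerian $H$, with the appropriate target space, under a necessary parity condition. Nothing is assumed about the size, degrees or balance of $H$, and $p$ need only exceed an explicit $n^{-1+o(1)}$. In the sparse range the proof uses only monotonicity and symmetry.
\end{abstract}

\maketitle

\section{Introduction}

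The purpose of this paper is to prove Theorem~\ref{main}. We begin with definitions and some history.

For a graph $G$, let $\cE(G)=\F_2^{E(G)}$ be its \emph{edge space}. Let $\cC(G)$ be the \emph{cycle space}, consisting of the \emph{Eulerian} subgraphs (those with all degrees even, connected or not), let $\cD(G)$ consist of the subgraphs of even size, and put $\cZ(G)=\cC(G)\cap\cD(G)$. The \emph{$H$-space} $\cC_H(G)$ is the span of the copies of $H$ in $G$. Throughout, $H$ has at least one edge and $G$ has vertex set $V=[n]$.

Baron and Kahn \cite{BK} showed that if $H$ has at most $n-2$ vertices, then $\cC_H(K_n)$ is the smallest of $\cE(K_n),\cD(K_n),\cC(K_n),\cZ(K_n)$ containing $H$. The most that $\cC_H(G)$ can be is $\cW_H(G):=\cC_H(K_n)\cap\cE(G)$, and one would like to know when $G_{n,p}$ belongs to
\[
\cT_H=\{G:\cC_H(G)=\cW_H(G)\}.
\]
Two things can obviously go wrong: an edge may be missed by all copies of $H$, or the copies may produce too few parity patterns. Let $\partial:\cE(K_n)\to\F_2^V\times\F_2$ record the parities of the degrees and of the number of edges, and set
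\[
\cQ_H=\{G:\text{every edge of $G$ is in a copy of $H$}\},\qquad
\cP_H=\{G:\partial\,\cC_H(G)=\partial\,\cC_H(K_n)\}.
\]

The next statement is due to DeMarco, Hamm and Kahn \cite{DHK} for triangles, to Baron and Kahn \cite{BK} for odd cycles, and to Dubroff and Kahn \cite{DK} in general.

\begin{thm}\label{old}
If $H$ is fixed and strictly $2$-balanced, then $\max_p\pr(G_{n,p}\in\cQ_H\sm\cT_H)\to0$.
\end{thm}

Baron and Kahn asked whether covering and parity are the only obstructions for \emph{every} fixed $H$. At the precision of Theorem~\ref{old} they are not: a $K_5$ with a pendant $7$-cycle is a counterexample \cite{DK}, at a value of $p$ for which $\cQ_H$ has probability bounded away from $0$ and $1$. Dubroff and Kahn posed a modified question. For $H$ growing with $n$, the literature has concentrated on Hamilton cycles \cite{He,CNP,HK,ZSC}. All of these arguments depend on the structure of the particular $H$.

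We show that, with a factor $1+\eps$ to spare, the principle holds for all $H$, fixed or not. Set
\[
\Lambda=\exp[(\log\log n)^4].
\]

\begin{thm}\label{main}
Fix $\eps>0$. Let $H=H_n$ be any graphs with at most $n$ vertices, let $p\ge1/n$, and let $(1+\eps)\max\{p,\Lambda/n\}\le q\le1$. If w.h.p.\ $G_{n,p}\in\cQ_H\cap\cP_H$, then w.h.p.\ $G_{n,q}\in\cT_H$.
\end{thm}

When $\partial$ is the same for all copies of $H$, the condition $\cP_H$ holds as soon as there is one copy. This gives the following.

\begin{cor}\label{eul}
If $H$ is Eulerian, or is spanning with all degrees odd, then Theorem~\ref{main} holds with $\cQ_H$ in place of $\cQ_H\cap\cP_H$.
\end{cor}

The corollary applies to every fixed Eulerian graph (including the counterexample above) and to every regular spanning graph: $2$-factors, clique factors, powers of Hamilton cycles, tori, cubes, and so on. For most such $H$ the covering threshold is not known, and the proof does not locate it. In fact the main part of the proof does not involve $H$ at all.

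Call $\cS$ a \emph{system} if it assigns to each graph $G$ on $V$ a subspace $\cS(G)\sub\cZ(G)$, in such a way that $\cS(G)\sub\cS(G')$ for $G\sub G'$ and $\cS(\pi G)=\pi\cS(G)$ for every permutation $\pi$ of $V$. The system may depend arbitrarily on $n$.

\begin{thm}\label{sys}
Fix $\eps>0$, let $\cS$ be a system, and let $\Lambda/n\le p\le1/\Lambda$. If w.h.p.\ every edge of $G_{n,p}$ lies in a member of $\cS(G_{n,p})$, then w.h.p.\ $\cS(G_{n,q})=\cZ(G_{n,q})$ for any given $q\ge(1+\eps)p$.
\end{thm}

\mn\emph{Thresholds.}
Suppose $\cC_H(K_n)\supseteq\cZ(K_n)$, as is the case whenever $H$ has at most $n-2$ vertices. For $p\ge\Lambda/n$, w.h.p.\ $G_{n,p}$ is connected and nonbipartite and has each edge in an even cycle, and for such graphs $\cT_H$ implies $\cQ_H\cap\cP_H$. So both hypotheses of Theorem~\ref{main} are necessary, and in this range any sharp threshold for $\cQ_H\cap\cP_H$ is also a sharp threshold for $\cT_H$.

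Theorem~\ref{main} does not have the hitting time precision of Theorem~\ref{old}, and it is not sharp below $\Lambda/n$, where the Hamilton cycle threshold lies. For non-Eulerian $H$ it leaves the parity condition $\cP_H$, which concerns a space of dimension at most $n$, to be checked separately. The weaker parity condition used in \cite{BK,DK} suggests the following.

\begin{question}
For non-Eulerian $H$ with at most $n/2$ vertices, can $\cP_H$ be replaced in Theorem~\ref{main} by the requirement that each vertex have odd degree in some copy of $H$?
\end{question}

\mn\textbf{\emph{Outline.}}
Section~\ref{points} reduces the theorems to four lemmas. Section~\ref{tools} collects tools, and Section~\ref{paths} introduces the main device, a way of exchanging two vertices by small steps. Section~\ref{local} uses it to describe the orthogonal complement of $\cS(G)$ near each vertex. The four lemmas are proved in Sections~\ref{PB}--\ref{PD}.

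Passing to orthogonal complements, and examining a nested pair of random graphs from both ends, are ideas from \cite{DHK,BK,DK}. Bounding how often a dimension can drop is familiar from random topology \cite{HKP,LP}, and was combined with symmetry in the work on erasure channels in \cite{RM}. Other debts are noted where they occur.

\mn\textbf{\emph{Usage.}}
As usual, ``w.h.p.'' means with probability tending to $1$. We identify graphs with their edge sets, and write $\nabla(v)$ for the set of edges at $v$ and $G-X$ for the set of edges missing $X$. We assume $\eps\le1$ and $n$ is large. Implied constants, and the positive constants $C,c$ (which may change from line to line), depend only on $\eps$. Numbered constants are fixed once chosen. We also set
\[
\omega=\exp[(\log\log n)^3],\qquad \lambda=\exp[-(\log\log n)^{3/2}].
\]
Each term of the list $\log n,\ 1/\lambda,\ \omega,\ \Lambda$ exceeds every fixed power of its predecessor.

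\section{Main points for the proof of Theorem~\ref{main}}\label{points}

\subsection{Solutions and bridges}
Fix a system $\cS$. A \emph{solution} of $G$ is a member of $U(G):=\cS(G)^\perp$, regarded as a linear functional on $\cE(G)$. The \emph{trivial} solutions are those in $\cZ(G)^\perp$, that is, those of the form $F(xy)=f(x)+f(y)+a$ with $f\in\F_2^V$ and $a\in\F_2$. Their dimension is nondecreasing in $G$, is at most $n$, and equals $n$ if $G$ is connected and nonbipartite. We want to show that
\[
D(G):=\dim\cZ(G)/\cS(G)=\dim U(G)/\cZ(G)^\perp
\]
vanishes. For $X\sub V$, let $U_X(G)$ be the space of solutions vanishing on each edge of $G-X$, and let $D_X(G)=\dim U_X(G)$.

The set of \emph{bridges} for a pair $e=xy$ is the (possibly empty) affine space
\[
A_e(G)=\{\beta\in\cE(G):e+\beta\in\cS(G\cup\{e\})\}.
\]
It increases with $G$. Its members have odd size, and have odd degree exactly at $x$ and $y$. A solution $F$ of a graph containing $G\cup\{e\}$ takes the value $F(e)$ on all of $A_e(G)$. Call $e$ \emph{bare} in $G$ if $A_e(G)=\emptyset$ (which forces $e\notin G$), and let $b(G)$ be the number of bare pairs.

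For $G\sub G'$, let $\kappa^X(G,G')$ be the codimension in $U_X(G)$ of the restrictions of members of $U_X(G')$. Put $r^X_e(G)=\kappa^X(G,G\cup\{e\})$. We omit the superscript when $X=V$. A solution of $G'$ that vanishes on $G$ also vanishes on the new edges that are not bare, so
\begin{equation}\label{drop}
D_X(G')\le D_X(G)-\kappa^X(G,G')+|\{e\in G':e\text{ is bare in }G\}|.
\end{equation}
The same holds with $D,\kappa$ in place of $D_X,\kappa^X$. Note also that
\begin{equation}\label{const}
\text{the members of $U_X(G)$ that are constant on $A_e(G)$ have codimension at most $r_e^X(G)$.}
\end{equation}
If $e$ misses $X$, then ``constant'' may be replaced by ``zero.''

\subsection{Sparse and dense}
Both theorems follow from the next two statements.

\begin{prop}\label{sparse}
Let $\cS$ be a system and $\Lambda/n\le p\le1/\Lambda$. If w.h.p.\ $b(G_{n,p})\le u/p$, where $u=o(1)$, then w.h.p.\ $D(G_{n,q})=0$ for any given $q\ge(1+\eps)p$.
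\end{prop}

\begin{lem}\label{dense}
If $p\ge1/\Lambda$, $(1+\eps)p\le q\le1$, and $G_{n,p}$ contains $H$ with probability at least $1/2$, then w.h.p.\ $\cC_H(G_{n,q})\supseteq\cZ(G_{n,q})$.
\end{lem}

We first observe that, for $p\ge1/n$,
\begin{equation}\label{double}
\text{if w.h.p.\ $b(G_{n,p})\le u/p$ with $u=o(1)$, then w.h.p.\ $b(G_{n,2p})=0$.}
\end{equation}
Indeed, $G_{n,2p}$ contains two independent copies of $G_{n,p}$. On the event that each has at most $u/p$ bare pairs, symmetry bounds the expected number of pairs bare in both by $(u/p)^2/\binom n2=o(1)$.

\begin{proof}[Proof of Theorems~\ref{sys} and \ref{main}]
Let $\cQ$ be the event that every edge of $G$ lies in a member of $\cS(G)$. If $G\in\cQ$ and $e$ is bare, then $e$ is the only uncovered edge of $G\cup\{e\}$. So $(G,e)\mapsto G\cup\{e\}$ is injective, and $p\,\E[b(G_{n,p})1_\cQ]\le1-\pr(\cQ)=o(1)$. Proposition~\ref{sparse} now gives Theorem~\ref{sys}.

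For Theorem~\ref{main} take $\cS=\cC_H\cap\cZ$. The same injection shows that w.h.p.\ all but $o(1/p)$ pairs $e\notin G=G_{n,p}$ lie in a copy of $H$ in $G\cup\{e\}$. Under $\cP_H$ such an $e$ is not bare, since we may add to the copy a member of $\cC_H(G)$ with the same image under $\partial$. Let $p'=\max\{p,\Lambda/n\}$. Using \eqref{double} if $p'\ge2p$, we find that w.h.p.\ $b(G_{n,p'})=o(1/p')$.

Apply Proposition~\ref{sparse} for those $n$ with $p'\le1/\Lambda$, and Lemma~\ref{dense} for the others. Either way, w.h.p.\ $\cC_H(G_{n,q})$ contains $\cZ(G_{n,q})$, which is the kernel of $\partial$ on $\cE(G_{n,q})$. Together with the increasing property $\cP_H$, this gives $\cT_H$.
\end{proof}

\subsection{Structure of the proof}
From here through Section~\ref{PAC} we assume the hypotheses of Proposition~\ref{sparse}. Put $\rho=(1+\eps)^{-1/23}$. To \emph{thin} a graph at $v$ is to delete each edge at $v$ independently with probability $1-\rho$.

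We pass from $p$ to $(1+\eps)p$ by a process that adds both single edges and random stars. Give each pair a uniform \emph{label} in $[0,1]$ and each vertex a uniform time in $[-1,2]$, all independently. A vertex is \emph{low} before its time and \emph{high} afterwards. For $t\in[0,1]$, put $xy$ in $G_t$ if its label is at most
\[
p\rho^{-20-t-j},\qquad j=\text{the number of high vertices in }\{x,y\}.
\]
Thus $G_{n,p}\sub G_t\sub G_{n,(1+\eps)p}$ in the usual coupling.

We regard $G_t$ as a \emph{state}, meaning a graph together with its set of high vertices. Then $(G_t)$ is a Markov chain. Absent pairs arrive singly at rate $\Theta(p)$, and low vertices become high at rate $\Theta(1)$. At any time each vertex is high with probability in $[1/3,2/3]$. Writing $R_t$ for the jump rates, we set
\[
\cL_t\phi=\sum_{G'}R_t(G_t,G')\,\phi(G_t,G').
\]

With probability $1-O(n^{-10})$, every $G_t$ has maximum degree $O(np)$, and each class of a fixed equitable partition $V=V_1\cup V_2\cup V_3$ is dominating and induces a connected nonbipartite graph. We use these properties freely; the exceptional event contributes nothing of consequence to any expectation below.

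Let $G^\circ$ be $G$ thinned ten times at every vertex. Call $G$ \emph{robust} if $\pr(b(G^\circ)\le u/p)\ge1/2$. This property is increasing, implies $b(G)\le u/p$, and holds w.h.p.\ for $G_0$. Call $G$ \emph{$d$-good} if it is robust and $D(G)\le d$. If $d\ge1$ and $Y$ is the indicator that $G_{t_0}$ is $d$-good, then summing \eqref{drop} over jumps gives
\begin{equation}\label{budget}
\int_{t_0}^1\E[Y\cL_t\kappa]\,dt=O(d),\qquad \E[YD(G_t)]=O(d)\quad(t\ge t_0).
\end{equation}

There are three main points. The first gets us started. The second says that, up to a small error, all solutions live on the edges at a few vertices. The third says that such solutions die quickly.

\begin{lem}\label{LA}
There is a $c_0>0$ such that w.h.p.\ $D(G_{1/4})\le\Lambda^{-c_0}n^2p$.
\end{lem}

\begin{lem}\label{LB}
There are constants $C_0,K_0$ such that the following hold for $K_0\le K\le\omega$, $d\ge1$ and $t_0\le3/4$.

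\noindent{\rm(a)} Let $t_1=t_0+3/K$. With probability $1-O(1/K)$, if $G_{t_0}$ is $d$-good then some $X$ with $|X|\le K^{C_0}d/(np)$ satisfies
\[
D(G_{t_1})\le D_X(G_{t_1})+d/4+K^{C_0}.
\]
{\rm(b)} If $K\to\infty$, $K^{C_0}u\to0$ and $G_{t_0}$ is w.h.p.\ $K$-good, then w.h.p.\ $D(G_1)=0$.
\end{lem}

\begin{lem}\label{LC}
Let $\Lambda^{1/2}\le d\le\Lambda^{-c_0}n^2p$ and $t_0\le3/4$. There is a $t_1=t_0+O(\log(1/\lambda)/\log d)$ such that, with probability $1-O(1/\omega)$, if $G_{t_0}$ is $d$-good then
\[
D_X(G_{t_1})\le\lambda np|X|+d/\omega\quad\text{whenever }|X|\le d/(\lambda np).
\]
\end{lem}

\begin{proof}[Proof of Proposition~\ref{sparse}]
W.h.p.\ no edge of $G_{n,2p}$ is bare in $G_{n,p}$. So by \eqref{drop} and \eqref{double}, w.h.p.\ $D$ and all the $D_X$ are nonincreasing along the process, and $D(G_{n,q})\le D(G_1)$. We start at time $1/4$ with the bound $d=\Lambda^{-c_0}n^2p$ from Lemma~\ref{LA}, and lower $d$ on a deterministic schedule.

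While $d\ge\Lambda^{1/2}$, a \emph{round} begins with an application of Lemma~\ref{LC}. We then apply Lemma~\ref{LB}(a), with $K=\log^3n$, to $d'=d,d/2,d/4,\ldots$ for as long as $d'\ge8d/\omega$. Each application gives
\[
D\le\lambda K^{C_0}d'+d/\omega+d'/4+K^{C_0}\le d'/2,
\]
so a round divides $d$ by at least $\omega/8$. In all, each lemma is used $O(\log n)$ times, and the total failure probability is $o(1)$. The time spent in Lemma~\ref{LB} is $o(1)$. The time spent in Lemma~\ref{LC} is a harmonic sum, of order at most
\[
\log(1/\lambda)\cdot\log\log n/\log\omega=o(1).
\]

Once $d<\Lambda^{1/2}$, we apply Lemma~\ref{LB}(a) with $K=\log^2d$. Now $X=\emptyset$, so each application halves $d$. We stop when $d\le d_*$, where $d_*\to\infty$ slowly. Both the time and the failure probability are $O(\sum_{i\ge\log d_*}i^{-2})=o(1)$. Lemma~\ref{LB}(b), with $K=d_*$, finishes the proof.
\end{proof}

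\section{Tools}\label{tools}

We use the inequalities of Chernoff and Harris in their standard forms \cite{JLR}.

\subsection{Thinning}
A \emph{$\rho$-subset} of a set is obtained by keeping each element independently with probability $\rho$. Our first lemma is a small-set expansion statement. It is in the spirit of \cite{KLLM}, but is elementary.

\begin{lem}\label{expand}
Let $T$ be a random subset of a finite set, with independent coordinates, and let $L$ be a $\rho$-subset of $T$. For a family $I$ of sets and $\delta\le1/2$, let $E=\{T:\pr(L\in I\mid T)\ge1-\delta\}$. Then
\[
\pr(T\in E)\le4\,(\delta+\pr(L\in I))^{c}\,\pr(L\in I).
\]
\end{lem}

\begin{proof}
Let $N$ be the Markov operator that passes from $T$ to $L$ and then resamples $T$ given $L$. It is positive semidefinite. By Cauchy--Schwarz, and then Jensen's inequality for the spectral measure,
\[
\tfrac14\pr(E)^2\le\langle1_E,N1_E\rangle\,\pr(L\in I),\qquad
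\frac{\langle1_E,N1_E\rangle}{\pr(E)}\le\Big(\frac{\langle1_E,N^k1_E\rangle}{\pr(E)}\Big)^{1/k}.
\]
A coordinate of mean $a$ is kept by $N$ with probability $\rho(1-a)/(1-\rho a)\le\rho$, and is otherwise resampled. Fix $k$ with $\rho^k\le1-\rho$, and let $T'$ be the result of $k$ steps from $T$. The resampled coordinates then contain a $\rho$-subset $R$ of the ground set. The set $T'\cap R$ is independent of $T$, and $(T',T'\cap R)$ has the law of $(T,L)$. Splitting according to whether $T'\cap R\in I$ gives $\langle1_E,N^k1_E\rangle\le\pr(E)(\pr(L\in I)+\delta)$.
\end{proof}

The second lemma is a monotone form of reverse hypercontractivity (cf.\ \cite{MOS}), proved by a coupling in the style of Marton \cite{Ma}.

\begin{lem}\label{reverse}
There is a $C_1\ge1$ with the following property. Let $L$ be a $\rho$-subset of a fixed finite set, and $L'$ a $\rho$-subset of $L$. Let $h$ be a decreasing function with values in $[0,1]$, and put $g(L)=\E[h(L')\mid L]$. Then for any $\alpha>0$,
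\[
\pr\big(g(L)<(\alpha\,\E g)^{C_1}\big)\le\alpha.
\]
\end{lem}

\begin{proof}
We claim that for $I$ increasing and $J$ decreasing,
\begin{equation}\label{rh}
\pr(L\in I,\ L'\in J)\ge(\pr(L\in I)\,\pr(L'\in J))^{C_1}.
\end{equation}
Generate $L$ conditioned on $I$, and $L'$ conditioned on $J$, one coordinate at a time. By monotonicity, the conditional probabilities $a,a'$ of including the next coordinate satisfy $a\ge\rho$ and $a'\le\rho^2$. So we may couple the two with $L'\sub L$. The relative entropy of $(a',a-a',1-a)$ with respect to $(\rho^2,\rho-\rho^2,1-\rho)$ is $O((a-\rho)^2+(a'-\rho^2)^2)$. By Pinsker's inequality and the chain rule, the relative entropy of the coupling with respect to the original joint law is $O(-\log\pr(L\in I)-\log\pr(L'\in J))$. It is also at least $-\log\pr(L\in I,L'\in J)$, which proves \eqref{rh}.

Applying \eqref{rh} to the level sets of $h$ and using Jensen's inequality gives $\E[1_Ig]\ge(\pr(L\in I)\,\E g)^{C_1}$. Now take $I=\{g<(\alpha\E g)^{C_1}\}$.
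\end{proof}

\subsection{Sampling subspaces}
The next statement is an instance of the sampling lemma of \cite{GW}.

\begin{lem}\label{sample}
Let $W_v$ $(v\in V)$ be subspaces of $W$ whose codimensions sum to $k$. There is a subspace $W'$ of codimension at most $3\sqrt p\,k$ in $W$ such that $W'\sub W_x+W_y$ for all but $3k/\sqrt p$ pairs $xy$.
\end{lem}

\begin{proof}
Let $R$ contain each vertex independently with probability $\sqrt p$, and let $W'=\bigcap_{v\in R}W_v$. Its expected codimension is at most $\sqrt p\,k$. For fixed $x$ put $M(R)=\bigcap_{v\in R}(W_x+W_v)\supseteq W'$. At most $\codim W_x$ elements $y\in R$ have $M(R\sm\{y\})\ne M(R)$. Hence the expected number of $y$ with $M(R\cup\{y\})\ne M(R)$ is at most $\codim W_x/\sqrt p$, and all other $y$ satisfy $W'\sub W_x+W_y$. Sum over $x$ and apply Markov's inequality.
\end{proof}

\subsection{Information}
Write $\Hel^2(\mu,\nu)=\sum_z(\sqrt{\mu(z)}-\sqrt{\nu(z)})^2$. Recall that $\Hel$ is a metric dominating total variation distance, and that $\Hel^2$ is subadditive on products and at most the relative entropy in either direction. Since $\mu\le2\nu+2(\sqrt\mu-\sqrt\nu)^2$, for $g\ge0$ we have
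\begin{equation}\label{hel}
\mu(g)\le2\nu(g)+2\|g\|_\infty\Hel^2(\mu,\nu).
\end{equation}

\begin{lem}\label{info}
Let $Z$ take finitely many values and be determined either by the process up to time $t_1$ or by the process from time $t_2\ge t_1$ on. Let $\mu_{t,G}$ be its law given $G_t=G$, and put $\phi_t(G,G')=\Hel^2(\mu_{t,G},\mu_{t,G'})$. Then $\int_{t_1}^{t_2}\E\cL_t\phi_t\,dt$ is at most the entropy of $Z$.
\end{lem}

\begin{proof}
Let $t_1\le t<t'\le t_2$. In the first case the Markov property gives $I(Z;G_t)-I(Z;G_{t'})=I(Z;G_t\mid G_{t'})$. This is the expected relative entropy of $\mu_{t,G_t}$ with respect to $\mu_{t',G_{t'}}$. Letting $t'\downarrow t$ shows that $I(Z;G_t)$ decreases at rate at least $\E\cL_t\phi_t$. In the second case it increases at least at that rate, for the same reason. It always lies between $0$ and the entropy of $Z$.
\end{proof}

\subsection{Partial thinnings}
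Think of $G^\circ$ as produced by independent \emph{coins}, one for each of the twenty chances to delete each pair. The coins form ten layers, each of which thins once at every vertex. Let $\varphi$ be the indicator of $\{b(G^\circ)\le u/p\}$.

A \emph{partial thinning} $\Theta$ is a random set of coins, chosen independently of the outcomes, together with the outcomes of those coins. We write $G\sm\Theta$ for the graph it leaves, and set $\varphi_\Theta=\E[\varphi\mid\Theta]$. Call an outcome of $\Theta$ \emph{safe} (for $G$) if $\varphi_\Theta\ge1/4$. When partial thinnings are combined they are independent and use different layers; ten layers will always suffice.

If each coin is used with probability at most $\zeta$, then the orthogonal decomposition $\varphi=\sum_S\varphi^{=S}$ gives
\begin{equation}\label{reveal}
\E(\varphi_\Theta-\E\varphi)^2=\sum_{S\ne\emptyset}\pr(\text{all of $S$ is used})\,\|\varphi^{=S}\|_2^2\le\zeta.
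\end{equation}
For robust $G$ it follows that $\Theta$ is unsafe with probability at most $16\zeta$. The bound \eqref{reveal} also holds conditionally on another partial thinning.

Finally, let $b_e(G)=\pr(\varphi=1,\ e\text{ is bare in }G^\circ)$. A pair that is bare in $G\sm\Theta$ is bare in $G^\circ$, so for any $\Theta$ and $a>0$,
\begin{equation}\label{be}
\pr(e\text{ is bare in }G\sm\Theta,\ \varphi_\Theta\ge a)\le b_e(G)/a,\qquad\text{and}\qquad\sum_eb_e(G)\le u/p.
\end{equation}

\section{Exchanging two vertices}\label{paths}

Fix $t$. A \emph{step at $v$} is a pair $(L,T)$ of states such that $T$, the \emph{top}, can arise from $L$ when $v$ becomes high. To \emph{lower} $T$ at $v$ is to thin it at $v$ and make $v$ low. From the definition of the process,
\begin{equation}\label{rev}
\pr(G_t=L)\,R_t(L,T)\asymp\pr(G_t=T)\,\pr(\text{lowering $T$ at $v$ gives }L).
\end{equation}
For a function $g$ of the state, let $\E_vg$ be its conditional expectation given the restriction of $G_t$ to $V\sm\{v\}$. These projections commute. Norms are in $L^2$ of the law of $G_t$, and $\Delta g(G,G')=g(G')-g(G)$.

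\begin{lem}\label{path}
Let $y\ne o$, and let $\pi$ be their transposition. There is a random sequence of states $G_t=J_0,J_1,\ldots,J_k=\pi G_t$, with $k=O(1)$, such that:

\noindent{\rm(a)} any two consecutive states form, in some order, a step at $y$ or $o$ in whose top $y$ is high;

\noindent{\rm(b)} the expected number of occurrences of any given step $(L,T)$ is $O(\pr(G_t=L)R_t(L,T))$.

\noindent Moreover, every $g$ satisfies
\begin{equation}\label{poinc}
\sum_v\|g-\E_vg\|^2=O(\E\cL_t(\Delta g)^2).
\end{equation}
\end{lem}

\begin{proof}
By the \emph{data} of $v\in\{y,o\}$ we mean its height and the labels of the pairs $vz$ with $z\notin\{y,o\}$. The label of $yo$ will not change.

Here is how to replace the data of $v$ by given new data independent of the current data. Fix an integer $j\ge\rho/(1-\rho)$, and distribute the pairs $vz$ independently and uniformly among $j$ classes. Let $L_i$ be the state in which $v$ is low, the first $i$ classes have their new labels, and the other classes have their old ones.

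If $vz$ lies in $L_i$ with probability $a$, then it lies in $L_{i-1}\cup L_i$ with probability at most $a+a/j\le a/\rho$. Form $T_i$ from this union by making $v$ high and adding pairs $vz$ independently, so that each is present with probability exactly $a/\rho$. (The pair $yo$ is decided by its label.) Then each of $(L_{i-1},T_i)$ and $(L_i,T_i)$ is distributed as a state with $v$ low together with the result of making $v$ high. We travel through $L_0,T_1,L_1,\ldots,L_j$, with an extra step at either end if $v$ is high there.

Do this three times. First give $y$ fresh labels and make it high. Then give $o$ the original data of $y$. Finally give $y$ the original data of $o$. Each time, the new data are independent of the current data. Each $L_i$ has the law of $G_t$ conditioned on the heights of at most two vertices, an event of probability at least $1/9$. This proves (a) and (b).

The same construction, applied once to the height of $v$ and all labels at $v$, leads from $G_t$ to a state in which $v$ has been resampled. Cauchy--Schwarz along this sequence gives \eqref{poinc}.
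\end{proof}

In what follows $o$ is a uniformly random vertex, and the sequence above is \emph{the path of $y$}. Given $G_t$ and $o$, we sample the paths from their conditional laws, independently of the rest of the process. By (b) and \eqref{rev}, for fixed $y$ and $o$ the expected number of visits to a state $J$ is $O(\pr(G_t=J))$. Also, for $\phi\ge0$,
\begin{equation}\label{steps}
\E\sum_{y\ne o}\ \sum_{(L,T)\text{ on the path of }y}\phi(L,T)=O(\E\cL_t\phi).
\end{equation}

We \emph{carry} a member of $U_X(G_t)$ along a path as follows. When going from $T$ to $L$ we restrict it. When going from $L$ to $T$ we extend it to a member of $U_X(T)$, using a fixed linear map on the subspace of $U_X(L)$ for which this is possible. The result is a linear map $F\mapsto F^{\rm end}\in U_X(\pi G_t)$, defined on a subspace whose codimension is at most the sum of $\kappa^X$ over the steps.

\section{Solutions near a vertex}\label{local}

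\mn\emph{Preview.}
If $F$ can be carried along the path of $y$ and arrives as $\pi F$, then we expect it to take the same value on bridges for $xy$ as on bridges for $xo$. By \eqref{budget}, this requirement costs only about $d/n$ dimensions per vertex. We cannot afford it for all vertices at once. But a pair $xy$ can be approached from either end, and Lemma~\ref{sample} says that the two ends together suffice. The difficulty is to show that the value really is preserved along the path.

\medskip
Let $K_0\le K\le\omega^3$. For a large constant $C_2$, set
\[
\gamma=K^{-C_2},\qquad\tau=\gamma^2/20,\qquad\eta=\tau/40.
\]
Let $\Xi$ be the partial thinning that thins at each vertex with probability $\eta$, and also uses each coin of a second layer with probability $\eta$, all independently. Let $\Theta_y$ consist of $\Xi$ and one more thinning at $y$.

Let $d\ge1$, $\sigma\ge1/K$ and $t_0\le t'\le1-2\sigma$, and let $Y$ be the indicator that $G_{t_0}$ is $d$-good. Choose
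\begin{equation}\label{times}
s\in[t',t'+\sigma],\qquad t\in[s,s+\eta/2],\qquad o\in V
\end{equation}
uniformly, so that $s$ and $t$ have densities at most $1/\sigma$. Put $G=G_t$. Let $U^o$ be the space of $F\in U(G)$ that are constant on every $A_{vo}(G)$, and write $f(v)=f_F(v)$ for these constants.

\begin{lem}\label{LW}
With probability $1-O(1/K)$, if $Y=1$ then no pair at $o$ is bare in $G$, and the following objects exist, determined by $s,t,o,G$ and the paths. There are a vertex set $X^*$ and a set $\cB^*$ of pairs. For each $y\ne o$ there are a subspace $U^y\sub U^o$, a linear functional $c_y$ on $U^y$, and a choice $\Theta^*_y\in\{\Theta_y,\emptyset\}$. They satisfy:

\noindent{\rm(a)} $\dim U(G)/U^o$ and $|X^*|$ are at most $K^Cd/(np)$, while
\[
\sum_y\dim U^o/U^y\le K^Cd,\qquad p|\cB^*|\le d/K^4+K^Cu.
\]
{\rm(b)} Let $xy\notin\cB^*$ miss $o$, with $x\notin X^*$, and let $F\in U^y$. With probability at least $\gamma/4$, $\Theta_y^*$ is safe and
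\[
F\equiv f(x)+f(y)+c_y(F)\quad\text{on }A_{xy}(G\sm\Theta^*_y).
\]
{\rm(c)} If $xy\notin\cB^*$ misses $o$, then it is bare in $G\sm(\Theta^*_x\cup\Theta^*_y)$ with probability at most $\tau$.
\end{lem}

\begin{proof}
We bound expectations, which include the choices \eqref{times}. Markov's inequality then gives the stated bounds, at the cost of a factor $K$. For a state $J$ and a pair $e$, put
\[
w(J)=\pr(Y=1\mid G_t=J),\qquad\psi_e(J)=\pr(Y=1,\ r_e(G_s)\ge1\mid G_t=J).
\]
A state with $w>0$ is robust. The probability that $Y=1$ and $w(G)<4/K$ is at most $4/K$, so we restrict attention to $w(G)\ge4/K$.

By \eqref{budget}, $\sum_e\E\psi_e=O(Kd/p)$. An event of probability $a$ has entropy $O(a\log n+n^{-2})$. So Lemma~\ref{info}, applied on $[s,s+\eta/2]$, and \eqref{poinc} give
\begin{equation}\label{stable}
\E\cL_t(\Delta w)^2\le K^C,\qquad M:=\E\sum_e\sum_v\|\psi_e-\E_v\psi_e\|^2\le K^C(d/p)\log n.
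\end{equation}

\mn\emph{Regular vertices.}
In a robust state, call a vertex $y$ \emph{risky} if $\Theta_y$ is unsafe with probability more than $\tau/2$. Call a pair $xy$ risky if the same is true of $\Theta_x\cup\Theta_y$. Apply \eqref{reveal} to a random risky vertex, or to a random member of a matching of risky pairs. Since $16\eta<\tau/2$, there are at most $32/\tau$ risky vertices, and such a matching has size at most $32/\tau$.

A state in which $y$ is high is \emph{calm at $y$} if lowering it at $y$ gives $w\ge2/K$ with probability at least $1-\gamma$. Call $y$ \emph{regular} if:
\begin{itemize}
\item every state on its path has $w\ge3/K$, and $y$ is risky in none of them;
\item every top on its path is calm at $y$;
\item $y$ is not covered by a fixed maximal matching of the pairs that are risky in $G$.
\end{itemize}
The expected number of irregular vertices is at most $K^C$. Indeed, if $w$ falls below $3/K$, then some step has $|\Delta w|=\Omega(1/K)$. A top that has $w\ge3/K$ and is not calm has mean square change in $w$ at least $\gamma/K^2$ when lowered at $y$. Both events are controlled by \eqref{stable}, using \eqref{steps} and \eqref{rev}. Risky vertices and pairs were counted above.

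Put $\Theta_y^*=\Theta_y$ for regular $y$, and $\Theta_y^*=\emptyset$ otherwise.

\mn\emph{Wild pairs.}
Let $y$ be high in $T$. Call $(x,y)$ \emph{wild} in $T$ if
\[
\pr\big(A_{xy}(T\sm\Theta_y)\text{ lies within one coset of }\cS(T)\big)<\gamma.
\]
Suppose this holds and $T$ is calm at $y$, and let $L$ be $T$ lowered at $y$. Given $G_t=L$, the graph $G_s$ is obtained by lowering each high vertex with probability $(t-s)/(1+t)\le\eta$, and deleting each edge with probability $1-\rho^{t-s}\le(1-\rho)\eta$. So we may couple $L\sm\Xi\sub G_s\sub T$. By \eqref{const},
\[
\psi_{xy}(L)\ge w(L)-\pr\big(A_{xy}(L\sm\Xi)\text{ lies within one coset of }\cS(T)\mid L\big).
\]
The last probability has mean less than $\gamma$ over $L$. Hence $\psi_{xy}(L)\ge1/K$ with probability at least $1-2K\gamma$.

Put $\iota_{xy}=\E_y\psi_{xy}$. Condition on the state outside $y$, and apply Lemma~\ref{expand} to the edges at $y$, with $I=\{\psi_{xy}\ge1/K\}$. Here $\pr(L\in I)\le3K\iota_{xy}$. We conclude that the expected number of $(x,y)$ that are wild in some calm top $T$ on the path of $y$ with $\iota_{xy}(T)\le\gamma$ is
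\[
O\Big((K\gamma)^cK\sum_e\E\psi_e\Big)\le K^{-6}d/p,
\]
provided $C_2$ is large enough.

To deal with larger $\iota_{xy}$, let $\bar\iota_x$ be the average of $\iota_{xz}$ over $z\ne x$, and set
\[
X^*=\{x:\bar\iota_x(G)>\gamma/2\}.
\]
Then $\E|X^*|\le K^Cd/(np)$. By symmetry $\E_y\E_z\psi_{xy}=\E_y\E_z\psi_{xz}$, so
\[
\|\iota_{xy}-\iota_{xz}\|\le\|\psi_{xy}-\E_z\psi_{xy}\|+\|\psi_{xz}-\E_y\psi_{xz}\|.
\]
Also $\|\iota_{xz}-\E_y\E_o\iota_{xz}\|\le\|\psi_{xz}-\E_y\psi_{xz}\|+\|\psi_{xz}-\E_o\psi_{xz}\|$. Averaging over $z$ and $o$ gives
\[
\E\sum_{x,y}\Big(\|\iota_{xy}-\bar\iota_x\|^2+\|\bar\iota_x-\E_y\E_o\bar\iota_x\|^2\Big)=O(M/n).
\]
The function $\E_y\E_o\bar\iota_x$ is constant along the path of $y$. So the expected number of $(x,y)$ with $x\notin X^*$ and $\iota_{xy}>\gamma$ somewhere on that path is $O(M/(n\gamma^2))\le K^{-6}d/p$.

Now put $xy$ in $\cB^*$ if, in one of its two orders, either
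\begin{itemize}
\item $y$ is regular, $x\notin X^*$, and $(x,y)$ is wild in a top on the path of $y$; or
\item $b_{xy}(J)>\tau/8$ for some $J$ on the path of $y$.
\end{itemize}
By \eqref{be}, the expected number of pairs of the second kind is $O(u/(p\tau))$. This gives the bound on $\cB^*$. Assertion (c) follows from \eqref{be} and the definition of regularity.

\mn\emph{The subspaces.}
By \eqref{const}, $\dim U(G)/U^o\le\sum_vr_{vo}(G)$. On $\{Y=1\}$ this has expectation $O(Kd/(np))$, by \eqref{budget}. If $G$ is robust, then some pair at $o$ is bare with probability $O(1/(np))$.

For irregular $y$, let $U^y$ be the space of trivial solutions. If $F(vz)=f_0(v)+f_0(z)+a$, set $c_y(F)=a$. Then (b) is immediate, and the codimension of $U^y$ is at most $D(G)$, which is controlled by \eqref{budget}.

For regular $y$, let $U^y$ consist of those $F\in U^o$ that can be carried along the path of $y$ (with $X=V$) and satisfy
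\begin{equation}\label{return}
\pi F^{\rm end}+F=a\nabla(y)+a'\nabla(o)\quad\text{for some }a,a'\in\F_2.
\end{equation}
Set $c_y(F)=a'+f(y)$. The left side of \eqref{return} always lies in $U_{\{y,o\}}(G)$. So the codimension of $U^y$ in $U^o$ is at most $D_{\{y,o\}}(G)-2$ plus the sum of $\kappa$ over the path. As $w\ge1/K$ on these paths, \eqref{steps} and \eqref{budget} bound the expected total of the $\kappa$'s by $O(K\,\E[Y\cL_t\kappa])=O(K^2d)$.

For the other term, fix for each class $V_i$ a connected spanning subgraph $\Gamma_i\sub G$ with exactly one cycle, which is odd, such that all vertices outside $V_i$ are leaves. The solutions vanishing on $\Gamma_i$ form a space of dimension $D(G)$, so they are determined by their values on some set $I_i$ of $D(G)$ edges. Choose $i$ with $y,o\notin V_i$. Any member of $U_{\{y,o\}}(G)$ can be made to vanish on $\Gamma_i$ by adding multiples of $\nabla(y)$ and $\nabla(o)$. Hence $D_{\{y,o\}}(G)-2$ is at most the number of edges of $I_i$ at $y$ or $o$. Summed over $y$ and averaged over $o$, this is $O(D(G))$. This completes (a).

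\mn\emph{Following a value along the path.}
It remains to prove (b) for regular $y$. Carry $F$ along the path. For a state $J$ on it and $i\in\F_2$, let $g_i(J)$ be the probability that the carried solution is identically $i$ on $A_{xy}(J\sm\Theta_y)$. Both events are preserved by deleting edges, and both occur only if $xy$ is bare. So Harris' inequality and \eqref{be} give
\[
g_0(J)\,g_1(J)\le\tau<\gamma^2/4.
\]
Thus each $J$ has at most one $i$ with $g_i(J)\ge\gamma/2$. Each top $T$ has such an $i$, since $(x,y)$ is not wild in $T$. Moreover $g_i(L)\ge g_i(T)$ for each step $(L,T)$. So one value of $i$ serves for the whole path.

At the end of the path we have $A_{xy}(\pi G)=\pi A_{xo}(G)$, and by \eqref{return}, $F^{\rm end}$ is identically $f(x)+a'$ on this set. Hence $i=f(x)+f(y)+c_y(F)$, and $g_i(G)\ge\gamma/2$. Since $\Theta_y$ is unsafe for $G$ with probability at most $\tau/2$, we have (b).
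\end{proof}

\section{Proof of Lemma~\ref{LB}}\label{PB}

Apply Lemma~\ref{LW} with $t'=t_0$ and $\sigma=1/K$, and suppose that $Y=1$ and its conclusions hold. We may assume $|X^*|\le n/2$, since otherwise $X=V$ will do. Call a pair \emph{usable} if it misses $X^*\cup\{o\}$ and is not in $\cB^*$.

Let $xy$ be usable, $F_1\in U^y$ and $F_2\in U^x$. The two events given by Lemma~\ref{LW}(b) are independent, and $(\gamma/4)^2>\tau$. So by Lemma~\ref{LW}(c) they can occur together with $xy$ not bare. Thus some $\beta\in A_{xy}(G)$ satisfies, for $F=F_1+F_2$,
\begin{equation}\label{two}
F(\beta)=f_F(x)+f_F(y)+c_y(F_1)+c_x(F_2).
\end{equation}
Taking $F_1=F_2$ shows that $c_x=c_y$ on $U^x\cap U^y$.

By averaging, there is a $z\notin X^*\cup\{o\}$ that lies in $O(|\cB^*|/n)$ pairs of $\cB^*$ and has $\dim U^o/U^z\le K^Cd/n$. Put $W=W_o=U^z$ and, for $v\ne o$,
\[
W_v=\{F\in U^v\cap U^z:c_v(F)=c_z(F)\}.
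\]
The last condition is automatic if $vz$ is usable, so the codimensions of the $W_v$ in $W$ sum to at most $K^Cd$. Let $W'$ be given by Lemma~\ref{sample}, and let $\cB$ consist of $\cB^*$ and the exceptional pairs of that lemma. Then
\[
\dim U(G)/W'+p|\cB|=O(d/K^4+K^Cu).
\]
By \eqref{two}, if $F\in W'$ and $xy\notin\cB$ misses $X^*$, then some bridge for $xy$ has value $f(x)+f(y)+c_z(F)$. This includes the pairs at $o$, if we set $f(o)=c_z(F)$.

\mn\emph{Looking forward.}
Let $N=G_{t_1}\sm G$. For $S\sub G_{t_1}$, let $\rk(S)$ be the dimension of the restriction of $U(G_{t_1})$ to $S$. A solution of $G_{t_1}$ whose restriction to $G$ lies in $W'$ agrees with a trivial solution on $(N-X^*)\sm\cB$. The conditional mean of $|N\cap\cB|$ is $O(p|\cB|)$. So, except with probability $O(1/K)$,
\begin{equation}\label{fwd}
\rk(N-X^*)\le n+\xi,\qquad\text{where }\xi=O(d/K^3+K^Cu).
\end{equation}

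\mn\emph{Looking back.}
We have $t_1-t\ge1/K$. So given $G_{t_1}$, the set $N$ contains two independent random subsets $S_1,S_2$ of $G_{t_1}$, of densities $\log^2n/(np)$ and $\zeta=\Theta(1/K)$. With probability $1-O(1/n)$, $S_1$ is connected, spanning and nonbipartite, with maximum degree $O(\log^2n)$. In that case $\rk(S_1)\ge n$.

Given $G_{t_1}$ and $S_1$, choose for each $X$ a minimal $J_X\sub G_{t_1}-X$ with $\rk(S_1\cup J_X)=\rk(S_1\cup(G_{t_1}-X))$. By Chernoff's inequality and a union bound, with probability $1-O(1/K)$ every $X$ satisfies
\[
|S_2\cap J_X|\ge\zeta|J_X|/2-O(|X|\log n+\log K).
\]
For $X=X^*$, \eqref{fwd} gives $\rk(S_1)+|S_2\cap J_X|\le n+\xi+O(|X|\log^2n)$. Therefore
\begin{align*}
D(G_{t_1})-D_X(G_{t_1})&=\rk(G_{t_1}-X)-n\le|J_X|+\rk(S_1)-n\\
&=O\big(K(\xi+|X|\log^2n+\log K)\big)\le d/4+K^{C_0}.
\end{align*}
This proves (a).

For (b), run the same argument with $d=K$ and $t_1=1$, so that $\zeta=\Theta(1)$. Now $X^*=\emptyset$ and $\xi<1$, so w.h.p.\ $\rk(N)\le n$. But if $D(G_1)>0$ and $\rk(S_1)\ge n$, then $\rk(S_1\cup S_2)>n$ with conditional probability at least $\zeta$. Hence $\pr(D(G_1)>0)=o(1)$.\qed

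\section{Proofs of Lemmas~\ref{LA} and \ref{LC}}\label{PAC}

We treat the two lemmas together, calling them Case I and Case II. In both, $Y$ is the indicator that $G_{t_0}$ is $d$-good, and
\[
m=\min\{d,n\},\qquad r=c_1\log m,\qquad\sigma=C_3/r,
\]
with $c_1$ specified below and $C_3$ a large constant.

\begin{itemize}
\item In Case I (Lemma~\ref{LA}), take $t_0=0$, $t_1=1/4$, $d=2n^2p$, $X=V$ and $\ell=n$.
\item In Case II (Lemma~\ref{LC}), take $t_1=t_0+3\sigma\lceil2\log_2(1/\lambda)\rceil$ and $\ell=d/(\lambda np)$. We may assume $\ell\ge1$. Let $X$ be a set, determined by $G_{t_1}$, that maximizes $D_X(G_{t_1})-\lambda np|X|$ subject to $|X|\le\ell$.
\end{itemize}

Let $h$ be $1$ plus the entropy of $X$. Then $h=1$ in Case I, and $h=O(\ell\log n)$ in Case II. Call a quantity \emph{negligible} if it is $O(\Lambda^{-c}d)$. This is unaffected by factors such as $1/\lambda$, $1/\sigma$ and $\omega^C$. In both cases $\ell np\le d/\lambda$, and $\ell$, $h$ and $p\ell h$ are negligible. In Case II we also have $\ell/n\le\Lambda^{-c}$.

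Put $a(t)=\E[YD_X(G_t)]$, which is $O(d/\lambda)$. We will show that whenever $[t',t'+3\sigma]\sub[t_0,t_1]$,
\begin{equation}\label{halve}
a(t'+3\sigma)\le a(t')/2+\delta,
\end{equation}
where $\delta$ is negligible in Case I and is $O(d/\omega^2)$ in Case II.

This is enough. In Case I, w.h.p.\ $Y=1$, and $\Omega(\log n)$ iterations make $a(1/4)$ negligible. In Case II, we start from $a(t_0)=O(np\,\E[Y|X|]+1)$, and iteration gives
\[
\E\big[Y(D_X(G_{t_1})-\lambda np|X|)\big]=O(d/\omega^2).
\]
The quantity inside is nonnegative, since $\emptyset$ was a candidate for $X$. In each case Markov's inequality finishes the proof.

To prove \eqref{halve}, take $K=\omega^3$, choose $s,t,o$ as in \eqref{times}, and put $G=G_t$. Call a random set $\cB$ of pairs \emph{cheap} if $\E[Yp|\cB|]$ is negligible. We will construct a subspace $W'\sub U_X(G)$ and a set $\cB$ of pairs such that
\begin{equation}\label{goal}
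\text{if $F\in W'$ and $e\notin\cB$ meets $X$, then $F(\beta)=0$ for some $\beta\in A_e(G)$.}
\end{equation}

We discard the event that $Y=1$ and some pair at $o$ is bare. In Case II we also discard the events that $o\in X$ and that Lemma~\ref{LW} fails. Since $D_X=O(d/\lambda)$, these events contribute to \eqref{halve} no more than is allowed for $\delta$.

\subsection*{The dependence on $X$}
The set $X$ may depend on the future, but its entropy is small. Let $\mu_J$ be the law of $X$ given $G_t=J$. For $j>0$, \eqref{drop} shows that the expected number of jumps in $[t',t'+2\sigma]$ with $\kappa^X\ge j$, counted when $Y=1$, is at most $(a(t')+1)/j$.

By the Markov property, a jump from $J$ to $J'$ enters this count with $X$ distributed as $\mu_{J'}$. Replacing $\mu_{J'}$ by $\mu_J$, by means of \eqref{hel} and Lemma~\ref{info}, we get
\begin{equation}\label{pin}
\E\big[Y\cL_t1_{\{\kappa^X\ge j\}}\big]=O\Big(\frac{a(t')+1}{\sigma j}+\frac h\sigma\Big).
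\end{equation}

Similarly, the law $\nu_J$ of $(Y,X)$ given $G_t=J$ is a product measure. By Lemma~\ref{info} and \eqref{steps}, the sum of $\Hel^2(\nu_G,\nu_J)$, over all $y$ and all $J$ on the path of $y$, has expectation $O(h/\sigma)$. For each $y$ there are at most $\ell$ pairs $xy$ with $x\in X$, and $p\ell h/\sigma$ is negligible. So \eqref{hel} gives the following rule.
\begin{quote}
$(*)$ Suppose we count, on $\{Y=1\}$, the pairs $xy$ with $x\in X$ that have some property depending on $X$ and on a step $(L,T)$ of the path of $y$. Then we may draw $(Y,X)$ from $\nu_L$, or from $\nu_T$, at the price of a constant factor and a cheap set.
\end{quote}

\subsection*{The subspaces}
Let $W$ consist of the $F\in U_X(G)$ that vanish on every $A_{vo}(G)$. By \eqref{const} and the sentence after it, the codimension of $W$ is at most
\[
\sum_vr_{vo}(G)+|X|+|\{v:r^X_{vo}(G)\ge1\}|.
\]
On $\{Y=1\}$ this has negligible expectation, by \eqref{budget} and \eqref{pin}.

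Call $y\ne o$ \emph{movable} if we are in Case I or $y\notin X$. Then $\pi X=X$. Call a movable $y$ \emph{expensive} if some step on its path has $\kappa^X\ge p^{-1/4}d/n$. By $(*)$, \eqref{steps} and \eqref{pin}, the pairs joining $X$ to expensive vertices form a cheap set. We put them in $\cB$, and set $W_y=W$ for expensive $y$ and for $y=o$.

For any other movable $y$, let $W_y$ consist of the $F\in W$ that can be carried along the path of $y$, within the spaces $U_X$, and have $F^{\rm end}=\pi F$. The solution $\pi F^{\rm end}+F$ is always supported on edges meeting both $X$ and $\{y,o\}$. So the expected sum of the codimensions of these $W_y$ in $W$ is
\[
O(p^{-1/4}d+\ell np)=O(p^{-1/4}d).
\]

We also put in $\cB$ the pairs $xy$, with $x\in X$ and $y$ movable, for which some top on the path of $y$ has $r^X_{xy}\ge r$. By $(*)$ and \eqref{pin}, their contribution to $\E[Yp|\cB|]$ is, up to a negligible term,
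\begin{equation}\label{mainterm}
O(a(t')/(\sigma r))=O(a(t')/C_3),
\end{equation}
with an implied constant independent of $C_3$. In Case II we add the cheap set of pairs inside $X$.

\subsection*{The end $y$}
Fix a remaining pair $xy$ missing $o$, with $x\in X$ and $y$ movable. Fix also an outcome of some partial thinning $\Theta$. For a state $J$, let $\Phi$ thin at each of $y$ and $o$, once if that vertex is low in $J$ and twice if it is high. For a solution $F$ of $J$, or of a larger graph, put
\[
g(J,F)=\pr_\Phi\big(F\equiv0\text{ on }A_{xy}(J\sm(\Theta\cup\Phi))\big).
\]
If $L$ is obtained by lowering $T$ at $y$ or $o$, then $\E g(L,F)=g(T,F)$. Call a step $(L,T)$ with $r_{xy}^X(T)<r$ \emph{$\alpha$-bad} if some $F\in U_X(T)$ violates
\[
(\alpha\,g(T,F))^{C_1}\le g(L,F)\le g(T,F)/\alpha.
\]
By \eqref{const}, the members of $U_X(T)$ have at most $2^{r+1}$ restrictions to $A_{xy}(T)$. So by Lemma~\ref{reverse} and Markov's inequality, given $T$, $X$ and $\Theta$,
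\begin{equation}\label{bad}
\text{lowering $T$ produces an $\alpha$-bad step with probability at most }2^{r+2}\alpha.
\end{equation}
For $F\in W_y$ we have $g(\pi G,\pi F)=1$, because $F$ vanishes on $A_{xo}(G)$. Working back along the path, which has bounded length, we find a constant $C_4\ge1$ such that
\begin{equation}\label{good}
\text{if no step is $\alpha$-bad, then $g(G,F)\ge\alpha^{C_4}$ for all $F\in W_y$.}
\end{equation}
Set
\[
\alpha_1=m^{-1/(10C_4)},\qquad\alpha_2=\alpha_1^{1/(4C_4)},\qquad\gamma_0=\alpha_1^{1/4}/2,
\]
and define $c_1$ by $2^r=\alpha_2^{-1/2}$. Note that any $O(m^{-c}\ell n)$ pairs form a cheap set.

\subsection*{The end $x$}
We now define a subspace $W_x\sub W$ and a partial thinning $\Theta$ for $x\in X$. After enlarging $\cB$, the remaining pairs $xy$ will satisfy
\begin{equation}\label{xside}
\pr\big(\Theta\text{ is safe, and }F\equiv0\text{ on }A_{xy}(G\sm\Theta)\big)\ge\gamma_0\quad\text{for all }F\in W_x.
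\end{equation}

In Case II, take $\Theta=\Theta_x^*$ and $W_x=\{F\in W\cap U^x:c_x(F)=0\}$. The codimensions of these spaces in $W$ sum to at most $K^Cd+\ell\le p^{-1/4}d$. Since $f_F=0$ for $F\in W$, and $\gamma/4\ge\gamma_0$, Lemma~\ref{LW}(b) gives \eqref{xside} unless $y\in X^*$ or $xy\in\cB^*$. We add these pairs to $\cB$. Those of the first kind form a cheap set, because $p\ell|X^*|\le K^Cd\,\ell/n$. Those of the second kind contribute $O(d/\omega^2)$.

In Case I, $W_x$ has already been defined, and we let $\Theta$ thin twice at $x$ and twice at $o$. Apply the previous subsection to the path of $x$, with the empty thinning and with $\alpha=\alpha_2$. By $(*)$, \eqref{rev} and \eqref{bad}, the pairs with a bad step form a cheap set. For the others, \eqref{good} shows that each $F\in W_x$ vanishes on $A_{xy}(G\sm\Theta)$ with probability at least $2\gamma_0$. By \eqref{reveal}, the probability that $\Theta$ is unsafe, averaged over $x$ and $o$, is $O(1/n)$. So \eqref{xside} holds outside a cheap set, which we add to $\cB$.

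\subsection*{Both ends}
We add two more cheap sets to $\cB$. In Case II we do this for both possible choices of $\Theta_x^*$, so that the law of $\Theta$ may be regarded as fixed.

First, add $xy$ if, with probability more than $\gamma_0/3$ over $\Theta$, some step on the path of $y$ is $\alpha_1$-bad. This set is cheap by $(*)$, \eqref{rev} and \eqref{bad}, since $2^r\alpha_1/\gamma_0=O(\alpha_1^{1/2})$.

Second, add $xy$ if, with probability more than $\gamma_0/3$ over $\Theta$,
\begin{equation}\label{barren}
\Theta\text{ is safe}\quad\text{and}\quad\pr_\Phi\big(xy\text{ is bare in }G\sm(\Theta\cup\Phi)\big)\ge m^{-1/10}.
\end{equation}
To count these pairs, fix $G$ and $x$, and let $y$ and $o$ be random. Let $\Theta'$ be $\Theta$ in Case II, and the part of $\Theta$ at $x$ in Case I. By \eqref{reveal}, applied conditionally on $\Theta'$, both $\varphi_\Theta$ and $\varphi_{\Theta\cup\Phi}$ differ from $\varphi_{\Theta'}$ by $O(1/n)$ in mean square. Hence $\pr(\varphi_\Theta\ge1/4,\ \varphi_{\Theta\cup\Phi}<1/8)=O(1/n)$.

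By \eqref{be} with $a=1/8$, and Markov's inequality, the expected number of pairs added is therefore $O((\ell+1/p)m^{1/10}/\gamma_0)$. This is $O((\ell+1/p)m^{1/5})$, so the set is cheap.

Now take $xy\notin\cB$ as above, $F_1\in W_y$ and $F_2\in W_x$. By \eqref{xside}, there is a safe outcome of $\Theta$ for which $F_2$ vanishes on $A_{xy}(G\sm\Theta)$, no step is $\alpha_1$-bad, and \eqref{barren} fails. By \eqref{good}, $F_1$ then vanishes on $A_{xy}(G\sm(\Theta\cup\Phi))$ with probability at least $m^{-1/10}$. This set is empty with smaller probability. So some $\beta\in A_{xy}(G)$ has $F_1(\beta)=F_2(\beta)=0$.

Apply Lemma~\ref{sample} to the spaces $W_v\sub W$. It gives a subspace $W'$ of negligible expected codimension, and a cheap set of exceptional pairs, which we add to $\cB$. This establishes \eqref{goal}; pairs at $o$ satisfy it by the definition of $W$.

\subsection*{Conclusion}
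Let $t''=t'+3\sigma\ge t+\sigma$. Let $S$ be the set of edges of $G_{t''}$ whose labels exceed $\rho^\sigma$ times their thresholds at time $t''$. By \eqref{goal}, the restriction of $U_X(G_{t''})$ to $S$ has dimension at most $\dim U_X(G)/W'+|S\cap\cB|$.

Condition on $s,t,o,G$, the paths, and the heights at time $t''$. Then $\cB$ is a function of $X$, while $S$ contains pairs independently with probabilities $O(\sigma p)$. By Chernoff's inequality and a union bound over the values of $X$, with probability $1-O(n^{-5})$,
\[
|S\cap\cB|=O(\sigma p|\cB|+\ell\log n).
\]

On the other hand, given $G_{t''}$ and $X$, the set $S$ contains each edge of $G_{t''}$ independently with probability $1-\rho^\sigma=\Theta(\sigma)$. Fix $D_X(G_{t''})$ edges on which $U_X(G_{t''})$ takes all possible values. With probability $1-O(n^{-5})$, $S$ contains at least $c\sigma D_X(G_{t''})-O(\log n)$ of them.

Comparing the two bounds, $a(t'')$ is $O(\E[Yp|\cB|])$ plus terms of the size allowed for $\delta$, again with an implied constant independent of $C_3$. The only larger contribution to $\E[Yp|\cB|]$ is \eqref{mainterm}. Taking $C_3$ large gives \eqref{halve}.\qed

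\section{Proof of Lemma~\ref{dense}}\label{PD}

In this range, symmetric events have very sharp thresholds, a phenomenon discovered by Bourgain and Kalai \cite{BoK}. We use it in the following form \cite[Theorem 1.1]{KKLMS}.

\begin{thm}\label{kklms}
Let $f:\{0,1\}^N\to\{0,1\}$ be nonconstant, and let $\tilde I$ be its total influence divided by its variance, under the uniform measure. There is a nonempty $S$ with $|S|=O(\tilde I)$ and
\[
|\hat f(S)|\ge2^{-O(|S|\log(1+\tilde I))}\sqrt{\Var f}.
\]
\end{thm}

\begin{lem}\label{amp}
Fix $\zeta,\delta>0$. Let $V=R\cup V'\cup V''$ be a partition with $|R|\le4$ and $|V'|,|V''|\ge\zeta n$. Let $\cA$ be an increasing family of graphs that does not depend on the pairs inside $R$ and is invariant under permutations of $V'$ and of $V''$. Write $\mu(z)=\pr(G_{n,z}\in\cA)$. If $1/\Lambda\le p\le1/(1+\delta)$ and $\mu(p)\ge\exp[-\log^{3/2}n]$, then $\mu((1+\delta)p)\ge1-n^{-10}$.
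\end{lem}

\begin{proof}
Choose $k=O(\log\Lambda)$ with $2^{-k}\asymp p/\log^2n$, and let $z\in(0,1)$ be a multiple of $2^{-k}$. Represent each pair by a uniform $k$-bit integer, the pair being present if the integer is less than $2^kz$. Let $f$ be the resulting indicator of $\cA$, which we may assume is nonconstant.

Suppose $\tilde I\le\log^{1.9}n$, and take $S$ from Theorem~\ref{kklms}. The pairs involved in $S$ cover $j\ge1$ vertices outside $R$, where $|S|\le5kj^2$ and $j\le2|S|$. The orbit of $S$ has size at least $n^{j/3}$, so Parseval's identity gives
\[
j\log n=O(|S|\log\log n)=O\big(j\sqrt{k|S|}\,\log\log n\big).
\]
This contradicts $|S|=O(\log^{1.9}n)$.

Flipping a bit changes its pair with probability at most $2z$. So by Russo's formula the total influence is at most $2kz\mu'(z)$, and we obtain
\begin{equation}\label{russo}
z\mu'(z)\ge\mu(z)(1-\mu(z))\log^{1.8}n.
\end{equation}

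For an arbitrary $z'\in[z,1)$, let $g(G)$ be the probability that $G$ enters $\cA$ when we sprinkle from density $z$ to density $z'$. For $\theta\in(0,1)$, the family $\{g>\theta\}$ contains $\cA$ and is of the same kind. Applying \eqref{russo} to it and integrating over $\theta$ gives
\[
z\mu'(z')\ge\mu(z)(1-\mu(z'))\log^{1.8}n.
\]
So within $[p,(1+\delta)p]$, passing from one multiple of $2^{-k}$ to the next multiplies $\mu/(1-\mu)$ by $1+\Omega(\log^{-0.2}n)$. There are $\Omega(\log^2n)$ such passages, and the lemma follows.
\end{proof}

We turn to Lemma~\ref{dense}. Put $p_i=(1+\eps)^{i/5}p$, so that $p_4\le1-c$.

\mn\emph{A short relation.}
If $H$ has $v$ nonisolated vertices and $e$ edges, then $n^vp^e\ge1/2$, so $e=O(v\log n)$. Also, $H$ has maximum degree at most $(1-c)n$, since this is w.h.p.\ true of $G_{n,p}$.

Pad $H$ with isolated vertices to make it spanning. Choose a nonisolated vertex $a$ of degree $O(\log n)$, and a neighbor $a''$ of $a$. The vertex $a''$ has at least $cn-1$ nonneighbors. Among them is a vertex $a'$ of degree $O(\log n)$ that is not adjacent to $a$. Then $N_H(a)\triangle N_H(a')$ is nonempty and has size $O(\log n)$.

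Fix $x,x'\in V$, and split the other vertices into $V'$ and $V''$ with $|V'|=\lceil\zeta n\rceil$, where $\zeta$ is a small constant. Let $M(G)$ be the space of sets $T\sub V'\cup V''$ for which the complete bipartite graph between $\{x,x'\}$ and $T$ lies in $\cC_H(G\sm\{xx'\})$. For $y\in V''$, let $\cA_y$ be the event that some $T\in M(G\cup\{xy,x'y\})$ has $T\sm V'=\{y\}$.

Given that $G_{n,p}$ contains $H$, a uniformly chosen embedding is a uniformly random bijection. With probability $n^{-O_\zeta(1)}$ it sends $a,a'$ to $x,x'$, and sends $N_H(a)\triangle N_H(a')$ to a set $T$ with $T\sm V'=\{y\}$. With further probability $(cp)^{O(\log n)}$, sprinkling to density $p_1$ joins both $x$ and $x'$ to all of $T$. Exchanging $x$ and $x'$ then gives a second copy of $H$, and the sum of the two copies shows that $T\in M$. By Lemma~\ref{amp}, w.h.p.\ all the events $\cA_y$ hold at density $p_2$.

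\mn\emph{A $4$-cycle.}
Expose the edges at $x$ and $x'$ at density $p_2$, and let $N$ be the common neighborhood of these two vertices. W.h.p.\ $|N|\to\infty$, $|N\cap V'|\le2\zeta|N|$, and all the $\cA_y$ hold with conditional probability $1-o(1)$. Fix such an outcome, and give the remaining pairs density $z\in[p_2,p_3]$.

We have $M\sub\F_2^N$, and the events $\cA_y$ force $\dim M\ge|N\sm V'|$. So $\E\dim M$ increases by at most $3\zeta|N|$ over this interval. Let $I_e$ be the probability that the status of the pair $e$ affects $M$. By Russo's formula, some $z$ has $z\sum_eI_e=O(\zeta|N|)$. For this $z$ there are distinct $y,y'\in N\sm V'$ for which $z\sum I_e$, summed over the unexposed pairs at $y$ or $y'$, is $O(\zeta)$.

Exchange the statuses of $yv$ and $y'v$ for one unexposed $v$ at a time. Each exchange preserves the distribution, and changes $M$ with probability at most $2z(I_{yv}+I_{y'v})$. Together the exchanges transpose $y$ and $y'$. So with probability $1-O(\zeta)$ the space $M$ is invariant under this transposition, and then $\cA_y$ implies $\{y,y'\}\in M$. If $\zeta$ is small, then with probability $\Omega(1)$ we also have $yy'\notin G$.

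For a $4$-cycle $Q$ in $K_n$, let $\cA_Q$ be the event that $Q$ lies in the $H$-space of the graph obtained from $G$ by adding $Q$ and deleting its diagonals. We have shown that at density $p_3$, with probability $\Omega(1)$, some $\cA_Q$ holds. By symmetry each $\cA_Q$ has probability $\Omega(n^{-4})$. By Lemma~\ref{amp}, w.h.p.\ all of them hold at density $p_4$. So w.h.p.\ $\cC_H(G_{n,q})$ contains every $4$-cycle of $G_{n,q}$.

\mn\emph{All of $\cZ$.}
W.h.p.\ any three vertices of $G_{n,q}$ have a common neighbor. Suppose $F$ is orthogonal to all its $4$-cycles. Then $F(xy)+F(x'y)$ does not depend on the common neighbor $y$ of $x$ and $x'$. Using a common neighbor of three vertices, we see that it has the form $f(x)+f(x')$. Hence $F(xy)=f(x)+f'(y)$ on all edges, for some $f'$. By symmetry in $x$ and $y$, and connectivity, $f+f'$ is constant. So $F\in\cZ(G_{n,q})^\perp$, and the $4$-cycles span $\cZ(G_{n,q})$.\qed

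\end{document}
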